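# Sharp genericity of sublinearly Morse directions, and a counterexample to a conjecture of Sullivan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Yang proved that sublinearly Morse directions have full Patterson–Sullivan measure for statistically convex-cocompact (SCC) actions with a contracting element. We prove this for all actions of purely exponential growth, and show that for SCC actions almost every direction is log-Morse. Both hypotheses are optimal among conditions on the orbit metric. The logarithm is optimal for cocompact actions on non-hyperbolic spaces and for Teichmüller space. We also disprove Sullivan's conjecture that generic geodesics make only sublinear excursions for every Kleinian group of divergence type.

## 1. Introduction

### Setting

Throughout, $X$ is a proper geodesic metric space with base point $o$. The group $G$ is not virtually cyclic, acts properly by isometries on $X$, and has a contracting element $f$. Write $\|x\|=d(o,x)$ and $|g|=d(o,go)$. Balls $B(x,r)$ and neighbourhoods $N_r(Z)$ are closed.

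The growth rate of $S\subset G$ is $\limsup_n \frac1n\log\#\{g\in S:|g|\le n\}$. The growth rate $\omega$ of $G$ is positive, and we assume it is finite. Put $w(g)=e^{-\omega|g|}$. The action

* is *SCC* if, for some $M_1,M_2>0$, the following set $\mathcal O_{M_1,M_2}$ has growth rate less than $\omega$: the set of $g$ such that some geodesic from $B(o,M_2)$ to $B(go,M_2)$ has its interior outside $N_{M_1}(Go)$;
* has *purely exponential growth* if $\#\{g:|g|\le n\}\asymp e^{\omega n}$;
* is *divergent* if $\sum_{g\in G} w(g)=\infty$.

Each condition implies the next [Y1], and neither implication reverses (see [QY, §1] and Section 8). Cocompact actions are SCC.

A point $\xi$ of the horofunction boundary $\partial_hX$ is a horofunction $b_\xi$ with $b_\xi(o)=0$. A *conformal measure* is a probability measure $\mu$ on $\partial_hX$ with $\frac{dg_*\mu}{d\mu}(\xi)=e^{-\omega b_\xi(go)}$, that is, the measure $\mu_o$ of an $\omega$-dimensional conformal density. We call it a *Patterson–Sullivan measure* if it is supported on the limit set of $Go$. Patterson's construction always provides one.

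A *gauge* is a nondecreasing concave function $\kappa:[0,\infty)\to[1,\infty)$. Gauges are subadditive and $O(1+t)$. A gauge is *sublinear* if $\kappa(t)=o(t)$. The gauge "$\log$" is $\log(e+t)$.

Let $\kappa$ be sublinear and let $\gamma$ be a geodesic ray from $o$. Quasi-geodesics are taken to be continuous. The ray $\gamma$ is

* *$\kappa$-contracting* if there is $K$ such that $d(x,y)\le d(x,\gamma)$ implies $\operatorname{diam}(\pi_\gamma(x)\cup\pi_\gamma(y))\le K\kappa(\|x\|)$, where $\pi_\gamma$ is nearest-point projection;
* *$\kappa$-Morse* if for all $q,Q$ there is $\mathsf m$ such that each point $x$ of each $(q,Q)$-quasi-geodesic with endpoints on $\gamma$ satisfies $d(x,\gamma)\le \mathsf m\,\kappa(\|x\|)$.

We use two results of [QRT], both recalled in [QY, §2.4]. A $\kappa$-contracting ray is $\kappa$-Morse. If $\beta$ is $\kappa$-Morse and $d(\gamma(t),\beta(t))=o(t)$, then $\gamma$ is $\kappa$-Morse.

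A ray *represents* $\xi\in\partial_hX$ if its Busemann function differs from $b_\xi$ by a bounded function. As in [QY], $\xi$ is a *$\kappa$-Morse direction* if a $\kappa$-Morse ray from $o$ represents it. It is a *sublinearly Morse direction* if this holds for some sublinear $\kappa$.

### Previous results

Gekhtman, Qing and Rafi [GQR] proved that sublinearly Morse directions have full Patterson–Sullivan measure for Teichmüller space, and for rank-one actions on geodesically complete CAT(0) spaces with finite Bowen–Margulis measure.

For general spaces, the best result I know is the theorem of Qing and Yang [QY]: *if the action is SCC, then sublinearly Morse directions have full conformal measure.* It gives no rate for $\kappa$. Qing and Yang raise the possibility of weakening SCC to purely exponential growth. They also observe that divergence would suffice if a strengthening of the following conjecture held.

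> **Sullivan's conjecture** ([Su, after Corollary 19], as stated in [FM, §6] and [QY, §1]). If a discrete group $\Gamma$ of isometries of $\mathbb H^n$ is divergent, then $d(\gamma_\xi(t),\Gamma o)/t\to0$ for Patterson–Sullivan almost every $\xi$. Here $\gamma_\xi$ is the ray from $o$ to $\xi$.

Sullivan proved this when the Bowen–Margulis measure is finite. The general case is listed as open in [Ch].

There are several related quantitative results. Logarithmic and polylogarithmic gauges are known for *harmonic* measures on certain groups [QRT]. Bray and Zimmer [BZ] prove a logarithm law for spiralling around a given Morse subset of a CAT(0) space. For cocompact actions, Liu and Yang [LY] show that generic rays spend a definite proportion of time in contracting segments, along a sequence of times.

### New results

**Theorem A.** *Let $\mu$ be a conformal measure on $\partial_hX$.*

1. *If the action has purely exponential growth, there is a sublinear gauge $\kappa$ such that $\mu$-almost every point is represented by a $\kappa$-contracting ray from $o$. In particular, almost every point is a $\kappa$-Morse direction.*
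2. *If the action is SCC, one can take $\kappa=\log$.*

The rays are also regularly contracting, and the theorem holds on the convergence boundaries considered in [QY]. See Remark 5.2.

In a hyperbolic space every ray is Morse, whatever the action. A converse to Theorem A must therefore let the space vary. An *extension* of $X$ is a proper geodesic space $Y$ with an isometric $G$-action, which contains $X$ equivariantly and isometrically, and in which $f$ is still contracting. Extensions preserve purely exponential growth. They also preserve SCC, by Proposition 5.1.

**Theorem B.**

1. *If the action does not have purely exponential growth, then $X$ has an extension whose sublinearly Morse directions are null for every Patterson–Sullivan measure.*
2. *If the action is not SCC, then $X$ has an extension whose log-Morse directions are null for every Patterson–Sullivan measure.*

Thus sublinearly Morse directions are generic in all extensions **if and only if** the growth is purely exponential, and log-Morse directions are generic in all extensions **if and only if** the action is SCC. Corollary 6.3 gives the exact criterion for every sublinear gauge.

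**Theorem C.** *Suppose that the action is cocompact and $X$ is not Gromov hyperbolic, or that $G$ is the mapping class group of a closed surface of genus at least $2$ acting on Teichmüller space with the Teichmüller metric. Then, for every conformal measure, almost every direction is log-Morse and is not $\kappa$-Morse for any $\kappa=o(\log)$.*

**Theorem D.** *Sullivan's conjecture is false. There is an infinitely generated divergent Fuchsian group $\Gamma$, whose Patterson–Sullivan measure is Lebesgue measure, such that*
$$\limsup_{t\to\infty}\frac{d(\gamma_\xi(t),\Gamma o)}{t}=1\quad\text{for almost every }\xi .$$
*Moreover, $\Gamma$ has a divergent action with a contracting element for which the sublinearly Morse directions are Patterson–Sullivan null.*

### Method

We treat the contracting segments along a generic ray as a coarse renewal process. The geometric input is a boundary version of Yang's extension lemma [Y1].

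Proposition 3.2 is an analogue of Kac's lemma. In negative curvature, its counterpart follows from the finiteness criteria for the Bowen–Margulis measure of Roblin [Ro] and Pit–Schapira [PS]. The converse direction uses the last-exit decomposition from the theory of Markov chains. It also uses a truncated-mean argument modelled on the work of Kesten [Ke] and Erickson [Er] on random walks with infinite mean. No flow or ergodic theorem is needed.

## 2. Geometry

### 2.1. Contracting sets

For a closed set $Z$, put $d_Z(x,y)=\operatorname{diam}(\pi_Z(x)\cup\pi_Z(y))$. This satisfies the triangle inequality. The set $Z$ is *$C$-contracting* if $\operatorname{diam}\pi_Z(\sigma)\le C$ for every geodesic $\sigma$ with $d(\sigma,Z)\ge C$. For such $Z$, put
$$\ell_Z(\sigma)=\operatorname{diam}(\sigma\cap N_C(Z)),\qquad \operatorname{diam}\emptyset=0 .$$

**Lemma 2.1.** *Let $Z$ be $C$-contracting and let $\sigma$ be a geodesic from $x$ to $y$.*

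1. *If $d_Z(x,y)>C$, then $\sigma$ meets $N_C(Z)$. Whenever $\sigma$ meets $N_C(Z)$, its first point there is within $2C$ of every point of $\pi_Z(x)$, and its last point there is within $2C$ of every point of $\pi_Z(y)$.*
2. *$|d_Z(x,y)-\ell_Z(\sigma)|\le4C$. In particular $d_Z(x,y)\le d(x,y)+4C$.*
3. *If $x,y\in N_C(Z)$, then $d_Z(x',y')\ge d(x',y')-5C$ for all $x',y'\in\sigma$.*

*Proof.* The first assertion of (1) follows from the definition. If $u$ is the first point in $N_C(Z)$, then either $u=x$ or $[x,u]$ has projection of diameter at most $C$. The last point is symmetric. This proves (1), and (2) follows.

In (3), each component of $\sigma\setminus N_C(Z)$ has length at most $3C$, by contraction. Hence $\sigma\subset N_{5C/2}(Z)$. ∎

Let $H$ be the maximal virtually cyclic subgroup containing $f$. Put $A_0=Ho$ and $\mathcal A=\{gA_0:g\in G\}$. We use the following standard facts ([Y2, §2.2, including Proposition 2.2]; see also [QY, §2.2]). There are constants $C'\ge C\ge1$ such that:

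* every $A\in\mathcal A$ is $C$-contracting;
* $\operatorname{diam}\pi_A(A')\le C$ for distinct $A,A'\in\mathcal A$;
* every geodesic segment with both endpoints in $N_C(A)$, for some $A\in\mathcal A$, is $C'$-contracting.

The family $\mathcal A$ is infinite, since $G$ is not virtually cyclic. By properness, only finitely many members meet any given ball. Define
$$\rho(x,y)=\sup_{A\in\mathcal A}d_A(x,y),\qquad V_L=\{v\in G:\rho(o,vo)\le L\}.$$
The function $\rho$ is $G$-invariant and satisfies the triangle inequality. It is Borel, because each $d_A$ is upper semicontinuous. Lemma 2.1 gives
$$\rho(x,y)\le d(x,y)+4C,\tag{2.1}$$
$$\rho(x',y')\le\rho(x,y)+8C\quad\text{for }x',y'\in[x,y],\tag{2.2}$$
$$\rho(x,y)\le4C\quad\text{if the interior of }[x,y]\text{ misses }N_C(Go).\tag{2.3}$$

For a ray $\gamma$, write $\rho_\gamma(s,t)=\rho(\gamma(s),\gamma(t))$. An *$L$-gap* of $\gamma$ is an interval $[s,t]$ with integer endpoints and $\rho_\gamma(s,t)\le L$. We say that *the $L$-gaps are $O(\kappa)$* if there is $K$ with $t-s\le K\kappa(s)$ for every $L$-gap $[s,t]$.

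**Lemma 2.2.** *Put $L_0=13C'+12C+2$ and let $\kappa$ be sublinear. If the $L_0$-gaps of a ray $\gamma$ from $o$ are $O(\kappa)$, then $\gamma$ is $\kappa$-contracting.*

*Proof.* Let $d(x,y)\le d(x,\gamma)$, $\gamma(s)\in\pi_\gamma(x)$ and $\gamma(t)\in\pi_\gamma(y)$. Let $\sigma=[p,q]$ be a subsegment of $\gamma$ between these two points, with endpoints in some $N_C(A)$. Name the endpoints so that $p$ is the one nearer to $\gamma(s)$. The segment $\sigma$ is $C'$-contracting.

We claim that $\pi_\sigma(x)\subset B(p,4C')$. Since $\pi_\sigma(\gamma(s))=\{p\}$, this is clear if $d_\sigma(x,\gamma(s))\le C'$. Otherwise $[x,\gamma(s)]$ has a point $u$ within $2C'$ of each $p'\in\pi_\sigma(x)$. The point $\gamma(s)$ is a nearest point of $\gamma$ to $u$, so $d(u,\gamma(s))\le 2C'$. Hence $d(p,p')\le d(\gamma(s),p')\le4C'$, as claimed. Likewise $\pi_\sigma(y)\subset B(q,4C')$.

If $d(p,q)>9C'$, then $[x,y]$ meets $N_{C'}(\sigma)$ in a set of diameter at least $d(p,q)-12C'$. Therefore
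$$d(x,y)\ge (d(x,\gamma)-C')+(d(p,q)-12C').$$
So $d(p,q)\le13C'$ in all cases, and $\rho_\gamma(s,t)\le13C'+4C$.

Rounding $s$ and $t$ down gives the endpoints of an $L_0$-gap. Since $s\le2\|x\|$, we get $|t-s|\le1+2K\kappa(\|x\|)$. The diameter of $\pi_\gamma(x)\cup\pi_\gamma(y)$ is at most twice this bound. ∎

### 2.2. Boundaries and measures

Let $X\cup\partial X$ be a metrizable compactification to which the action extends. A point $\xi\in\partial X$ is *non-pinched* if $d(o,[x_m,y_m])\to\infty$ whenever $x_m,y_m\to\xi$. Let $\Pi(g,r)$ be the set of limits in $\partial X$ of points $z$ such that some geodesic $[o,z]$ meets $B(go,r)$.

Call a Borel probability measure $\mu$ on $\partial X$ *admissible* if:

* **(M0)** almost every point is non-pinched;
* **(M1)** $\mu(gS)\lesssim e^{\omega|g|}\mu(S)$, uniformly in $g$ and in the Borel set $S$;
* **(M2)** for each $r$, $\mu(\Pi(g,r))\lesssim_r w(g)$, uniformly in $g$.

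Conformal measures on $\partial_hX$ are admissible. Indeed, (M1) holds because $|b_\xi(go)|\le|g|$. On $\Pi(g,r)$ we have $b_\xi(go)\le2r-|g|$, which gives (M2) because $g_*\mu$ has mass $1$. If $\xi$ were pinched, there would be geodesics $[x_m,y_m]$ with $x_m,y_m\to\xi$, containing points $p_m\to p$ and $q_m\to q$ at distance $1$. Computing $b_\xi(p)-b_\xi(q)$ along $x_m$ and along $y_m$ would give both $1$ and $-1$. This proves (M0).

**Until the end of Section 4, $\mu$ is any admissible measure.** Fix a $G$-invariant conull Borel set $\mathcal C$ of non-pinched points.

A ray *points to* $\xi$ if it is a locally uniform limit of geodesics $[x_m,z_m]$ with $z_m\to\xi$. Its subrays then also point to $\xi$.

The pairs $(\xi,\gamma)$ obtained in this way with $x_m=o$ form a compact metrizable space, which projects onto $\partial X$. A continuous surjection of compact metrizable spaces has a Borel section. Fix such a section, $\xi\mapsto\gamma_\xi$. By (M2),
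$$\mu\{\xi:\gamma_\xi\text{ meets }B(go,C)\}\lesssim w(g).\tag{2.4}$$

**Lemma 2.3.** *For each $r$ there is $c=c(r)$ with the following property. Suppose $\gamma,\gamma'$ point to the same $\xi\in\mathcal C$ and $d(\gamma(0),\gamma'(0))\le r$. Then, for all $s\le t$:*

1. *$|\rho_\gamma(s,t)-\rho_{\gamma'}(s,t)|\le c$;*
2. *if $\rho_\gamma(s,t)>c$, then $d(\gamma(u),\gamma'(u))\le c$ for some $u\in[s,t]$.*

*Proof.* Here $O(1)$ depends only on $r,C,C'$. Write $\gamma=\lim[x_m,z_m]$ and $\gamma'=\lim[x'_m,z'_m]$. Fix $A\in\mathcal A$ and put $\lambda=\ell_A(\gamma[s,t])$. Assume $\lambda$ is larger than a suitable constant. Let $\sigma\subset\gamma[s,t]$ be the subsegment of length $\lambda$ with endpoints in $N_C(A)$.

For large $m$ we have $d_\sigma(x_m,z_m)\ge\lambda-O(1)$ and $d_\sigma(x_m,x'_m)=O(1)$, by Lemma 2.1(2). Also $d_\sigma(z_m,z'_m)\le C'$, because $\xi$ is non-pinched. Hence $\ell_\sigma([x'_m,z'_m])\ge\lambda-O(1)$.

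Passing to the limit, we find points $\gamma(u_1),\gamma(u_2)\in\sigma$ with $|u_1-u_2|\ge\lambda-O(1)$, and points $\gamma'(u_i')$ within $C'$ of $\gamma(u_i)$. Then $|u_i-u_i'|\le r+C'$, so $d(\gamma(u_i),\gamma'(u_i))\le r+2C'$. This proves (2).

Lemma 2.1(3), (2.1) and (2.2) now give $\rho_{\gamma'}(s,t)\ge\lambda-O(1)$. This inequality is trivial for bounded $\lambda$. Taking the supremum over $A$, and then exchanging the two rays, proves (1). ∎

**Lemma 2.4.** *There is $r_0$ such that for every $R$ there is a finite set $F\subset G$ with the following properties.*

1. *$\rho(o,ho)>R$ for all $h\in F$.*
2. *Given $x\in X$ and $\xi\in\mathcal C$, there is $h\in F$ such that the following holds. Every ray that points to $h\xi$ and starts at a point $x'\in B(x,r_0)$ passes within $r_0+d(x,x')$ of $o$ and then of $ho$, at integer times.*

*Proof.* Fix three distinct sets $A_i=k_iA_0$, $i=1,2,3$. Put $D_0=\max_i d(o,A_i)$ and $D_1=D_0+18C$.

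For each $y\in X$, at most one $i$ satisfies $d_{A_i}(o,y)>D_1$. To see this, suppose $[o,y]$ meets the $C$-neighbourhoods of two of the three sets, $A$ and $A'$. Let $u,u'$ be its last points in these neighbourhoods, named so that $u$ comes no later than $u'$. Then $\ell_A([o,y])=\ell_A([o,u'])$. The points $o$ and $u'$ are within $D_0$ and $C$ of $A'$, so
$$d_A(o,y)\le d_A(o,u')+8C\le (D_0+4C)+C+5C+8C=D_1 .$$

Put $D_2=D_0+D_1+4C+1$ and $r_0=D_2+2C+1$. Let $F$ consist of the three elements $h_i=k_if^nk_i^{-1}$, with $n$ so large that $|h_i|>\max(R+2D_0,\;2D_2+r_0+C)$. Since $h_i$ preserves $A_i$, we have $d_{A_i}(o,h_io)\ge|h_i|-2D_0>R$. This is (1).

For (2), take $y_m\to\xi$. After passing to a subsequence, some $A=A_i$ satisfies $d_A(o,x)\le D_1$ and $d_A(o,y_m)\le D_1$ for all $m$. Put $h=h_i$.

Let $x_m\to x'$ and $z_m\to\xi$ be arbitrary. Then $d_A(y_m,z_m)\le C$ for large $m$. Otherwise, by Lemma 2.1(1), infinitely many segments $[y_m,z_m]$ would meet a fixed ball. So, for large $m$,
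$$\pi_A(x_m)\subset B(o,D_2+d(x,x')),\qquad\pi_A(hz_m)\subset B(ho,D_2).$$
In particular $d_A(x_m,hz_m)>C$. Apply Lemma 2.1(1) to $[x_m,hz_m]$, pass to the limit, and round the two times down. ∎

Fix $r=2r_0$ and $c=c(r)$. These constants do not depend on the compactification or the measure.

## 3. Inserting a group element into a ray

Fix $R\ge0$ and a Borel set $E\subset\mathcal C$. Take $F$ from Lemma 2.4 with parameter $R+2r+16C$, and put $D=2r+\max_{h\in F}|h|$. Implicit constants may depend on $R$ and $\mu$, but not on $E$.

For $a,v\in G$, let $\Omega_E(a,v)$ be the Borel set of $\eta\in\mathcal C$ for which there are $h,h'\in F$ and integers $0\le s^-\le s\le t\le t^+$ such that, with $g=ahvh'$:

* **(I1)** the points $\gamma_\eta(s),\gamma_\eta(t),\gamma_\eta(t^+)$ are within $r$ of $aho$, $ahvo$, $go$ respectively;
* **(I2)** $s-s^-\le D$, $t^+-t\le D$, and both $\rho_{\gamma_\eta}(s^-,s)$ and $\rho_{\gamma_\eta}(t,t^+)$ exceed $R+8C$;
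* **(I3)** the point $\xi=g^{-1}\eta$ lies in $E$.

We call $[s,t]$ an *occurrence* of $(a,v)$ in $\eta$. Informally, the ray travels to $ao$, follows a copy of $v$ placed between two long contracting segments, and then continues like a ray from $E$.

**Lemma 3.1.** *We have $\mu(\Omega_E(a,v))\gtrsim\mu(E)w(a)w(v)$. Consequently, if $P\subset G\times G$ and no point lies in more than $M$ of the sets $\Omega_E(a,v)$ with $(a,v)\in P$, then*
$$\mu(E)\sum_{(a,v)\in P}w(a)w(v)\lesssim M .$$

*Proof.* Let $\xi\in E$. Use Lemma 2.4 to choose $h'$ for the pair $(v^{-1}o,\xi)$, and then $h$ for the pair $(a^{-1}o,vh'\xi)$. Put $g=ahvh'$ and $\eta=g\xi$.

The ray $a^{-1}\gamma_\eta$ starts at $a^{-1}o$ and points to $hvh'\xi$. So $\gamma_\eta$ passes within $r_0$ of $ao$ and $aho$, at integer times $s^-\le s$.

The ray $(ahv)^{-1}\gamma_\eta|_{[s,\infty)}$ starts within $r_0$ of $v^{-1}o$ and points to $h'\xi$. So $\gamma_\eta$ passes within $r$ of $ahvo$ and $go$, at integer times $t\le t^+$ with $t\ge s$.

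This gives (I1), and (I2) follows from (2.1) and the choice of $F$. Therefore
$$E\subset\bigcup_{h,h'\in F}(ahvh')^{-1}\Omega_E(a,v).$$
Since $|ahvh'|\le|a|+|v|+2D$, the first claim follows from (M1). Summing over $P$ gives the second. ∎

Occurrences have the following properties.

**(O1)** By (I1), $s$ is within $D$ of $|a|$, and $t-s$ is within $D$ of $|v|$. Fix $\eta$, and confine each of $s,t$ to an interval of bounded length. Then only boundedly many pairs $(a,v)$ can occur, by (I1) and properness of the action.

**(O2)** Suppose $R\ge L+2r+8C$. Then an occurrence of a pair in $G\times V_L$ meets occurrences, in the same $\eta$, of only boundedly many pairs in $G\times V_L$.

Indeed, all these occurrences are $R$-gaps, by (I1) and (2.1). By (I2) and (2.2), an $R$-gap contains neither $[s^-,s]$ nor $[t,t^+]$. So an $R$-gap that meets $[s,t]$ lies in $[s-D,t+D]$. Two intersecting occurrences thus have corresponding endpoints within $D$, and (O1) applies.

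**(O3)** The rays $\gamma_\eta(t^++\cdot)$ and $g\gamma_\xi$ both point to $\eta$ and start within $r$ of each other. So Lemma 2.3 applies to them with constant $c$.

As a first application, take $E=\mathcal C$ and $v=1$. Then (O1) and Lemma 3.1 give the known bound
$$\sum_{x\le|a|\le x+1}w(a)\lesssim1\qquad(x\ge0).\tag{3.1}$$
If the growth is purely exponential, then subtracting the cardinalities of two balls gives $\Delta>0$ such that
$$\sum_{|a|\in I}w(a)\gtrsim|I|\quad\text{for every interval }I\subset[0,\infty)\text{ of length }|I|\ge\Delta .\tag{3.2}$$

The next estimate replaces the SCC hypothesis.

**Proposition 3.2.** *If the growth is purely exponential, then $\sum_{v\in V_L}|v|\,w(v)<\infty$ for every $L$.*

*Proof.* Take $R=L+2r+8C$ and $E=\mathcal C$. Given $n$, let $P$ be the set of $(a,v)\in G\times V_L$ with
$$3D+\Delta\le|v|\le n,\qquad n-|v|+2D\le|a|\le n-D .$$
By (O1), every occurrence of such a pair contains $n$. By (O2), the sets $\Omega_E(a,v)$ with $(a,v)\in P$ have multiplicity bounded independently of $n$. Lemma 3.1 and (3.2) give
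$$\sum_{v\in V_L,\ 3D+\Delta\le|v|\le n}(|v|-3D)\,w(v)\lesssim1 .$$
Let $n\to\infty$. ∎

The next lemma is a form of the Hopf–Tsuji–Sullivan dichotomy of [Co, Y3]. We include the short proof.

**Lemma 3.3.** *If the action is not divergent, then almost every $\gamma_\xi$ eventually stays outside $N_C(Go)$. If it is divergent, then almost surely every $\ell_A(\gamma_\xi)$ is finite and $\sup_A\ell_A(\gamma_\xi)=\infty$. In that case $\gamma_\xi$ visits $N_C(Go)$ at arbitrarily large times.*

*Proof.* If $\sum_{g\in S}w(g)<\infty$, then $\gamma_\xi\cap N_C(So)$ is almost surely bounded, by (2.4) and Borel–Cantelli. Taking $S=G$ proves the first assertion. Taking for $S$ the cosets of $H$, which grow linearly, proves that every $\ell_A(\gamma_\xi)$ is almost surely finite.

Suppose the action is divergent. Fix $L$, and let $E$ be the set of $\xi\in\mathcal C$ such that every integer interval is an $L$-gap of $\gamma_\xi$. It suffices to show that $\mu(E)=0$.

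Take $R=L+c$, and let $[s,t]$ be an occurrence of $(a,1)$ in $\eta$. By (O3), every integer interval in $[t^+,\infty)$ is an $R$-gap of $\gamma_\eta$. By (I2), an occurrence $[s_1,t_1]$ of $(a_1,1)$ in $\eta$ must therefore have $t_1<t^+\le t+D$. By symmetry $|t-t_1|\le D$. So the sets $\Omega_E(a,1)$ have bounded multiplicity, by (O1). Lemma 3.1 gives $\mu(E)\sum_a w(a)<\infty$, and hence $\mu(E)=0$. ∎

For upper bounds, let $S(a,v)$ be the set of $\xi$ such that $\gamma_\xi$ passes within $C$ of $ao$ and then of $avo$. If this set is nonempty, then $|av|\ge|a|+|v|-4C$. So (2.4) gives
$$\mu(S(a,v))\lesssim w(a)w(v).\tag{3.3}$$

**Lemma 3.4.** *Suppose $\gamma_\xi$ visits $N_C(Go)$ at arbitrarily large times, and $[s,t]$ is an $L$-gap. Then $\xi\in S(a,v)$ for some $a\in G$ and $v\in V_{L+18C}$ with*
$$|a|\le s+C,\qquad|a|+|v|\ge t-C,\qquad|v|\ge t-s-2C .$$

*Proof.* Let $s'$ be the last real time $\le s$, and $t'$ the first real time $\ge t$, at which the ray is in $N_C(Go)$. Choose $ao$ and $avo$ within $C$ of $\gamma_\xi(s')$ and $\gamma_\xi(t')$. By (2.1) and (2.3),
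$$\rho(ao,avo)\le5C+4C+L+4C+5C .$$
The other three inequalities follow from the triangle inequality. ∎

## 4. The integral test

Put
$$T_L(x)=\sum_{v\in V_L,\ |v|\ge x}w(v).$$
For a gauge $\kappa$, not necessarily sublinear, consider the following condition.

> $(\ast_\kappa)$ The growth is purely exponential, and for every $L$ there is $K>0$ with $\sum_{n\ge0}T_L(K\kappa(n))<\infty$.

This condition depends only on $f$ and on the metric on $Go$.

**Theorem 4.1.**

1. *Suppose $(\ast_\kappa)$ holds. Then, for every admissible $\mu$ and almost every $\xi$, the $L$-gaps of $\gamma_\xi$ are $O(\kappa)$ for every $L$.*
2. *Suppose $(\ast_\kappa)$ fails. Then there is $L$ such that, for every admissible $\mu$, the set of $\xi$ whose $L$-gaps are $O(\kappa)$ is null.*

*Proof of (1).* It suffices to treat one integer $L$ at a time. Put $L'=L+18C$, and take $K$ for $L'$ from $(\ast_\kappa)$. Let $P$ be the set of $(a,v)\in G\times V_{L'}$ with $|v|\ge K\kappa(|a|)$. By (3.3) and (3.1),
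$$\sum_{P}\mu(S(a,v))\lesssim\sum_{a}w(a)\,T_{L'}(K\kappa(|a|))\lesssim\sum_nT_{L'}(K\kappa(n))<\infty .$$
So almost every $\xi$ lies in only finitely many of these sets. The action is divergent, so Lemmas 3.3 and 3.4 show that, almost surely, every $L$-gap satisfies
$$t-s\le K\kappa(s+C)+O_\xi(1)=O_\xi(\kappa(s)).$$

*Proof of (2).* Suppose that for every $L$ there is an admissible measure for which the $L$-gaps are $O(\kappa)$ with positive probability. We prove $(\ast_\kappa)$.

First, the action is divergent. Otherwise, by Lemma 3.3 and (2.3), almost every ray would have $4C$-gaps $[s,t]$ with $s$ fixed and $t$ arbitrarily large.

**Step 1: for every $L$ there is $K$ such that**
$$\sum_{a\in G}w(a)\,T_L(K\kappa(|a|))<\infty .\tag{4.1}$$

Put $R=L+2r+8C$ and $L^*=R+8C+c$. Choose $\mu$ and $K_0$ so that the set
$$E=\{\xi\in\mathcal C:\ j-i\le K_0\kappa(i)\text{ for every }L^*\text{-gap }[i,j]\text{ of }\gamma_\xi\}$$
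has positive measure. Let $P$ be the set of $(a,v)\in G\times V_L$ with $|v|>K_0\kappa(|a|+D)+2D$.

We claim that any two occurrences in the same $\eta$ of pairs from $P$ intersect. Suppose not. Let $[s,t]$ and $[s_1,t_1]$ be occurrences of $(a,v)$ and $(a_1,v_1)$ with $t<s_1$. Put $u=\max(s_1,t^+)$, so that $u\le s_1+D$. By (O1),
$$t_1-u\ge|v_1|-2D>K_0\kappa(|a_1|+D)\ge K_0\kappa(s_1)\ge K_0\kappa(u-t^+).$$
The interval $[s_1,t_1]$ is an $R$-gap of $\gamma_\eta$, so $[u,t_1]$ is an $(R+8C)$-gap. Apply (O3) to the first occurrence. It shows that $[u-t^+,t_1-t^+]$ is an $L^*$-gap of $\gamma_\xi$ for some $\xi\in E$. This contradicts the displayed inequality and proves the claim.

By (O2) and Lemma 3.1, $\sum_Pw(a)w(v)<\infty$. For large $K$ we have $K\kappa(x)>K_0\kappa(x+D)+2D$ for all $x$. This proves (4.1).

**Step 2: a first moment is finite.**

Put $V=V_{22C}$. Every interval $[n,n]$ is a $4C$-gap. So Lemmas 3.3 and 3.4 and (3.3) give, for all integers $n\ge0$,
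$$1\lesssim\sum_{v\in V}w(v)\sum_{a:\ n-|v|-C\le|a|\le n+C}w(a).\tag{4.2}$$
Define
$$l(v)=|v|+2C+1,\qquad U(x)=\sum_{|a|\le x}w(a),\qquad\psi(x)=\sum_{v\in V}w(v)\min(l(v),x).$$
The term $a=1$ in (4.1) shows that $\psi(x)$ is finite. A given pair $(a,v)$ appears in (4.2) for at most $l(v)$ values of $n$. Summing over $1\le n\le x$ therefore gives
$$x\lesssim U(x+C)\,\psi(x)\qquad(x\ge1).\tag{4.3}$$

Exchange the two sums in (4.1) and use $\kappa(x)=O(1+x)$. We find $\varepsilon\in(0,1)$ with
$$\sum_{v\in V}w(v)\,U(\varepsilon l(v)+C)<\infty .$$
For all but finitely many $v$ we may apply (4.3) with $x=\varepsilon l(v)$. Since $\psi$ is nondecreasing, this yields
$$\sum_{v\in V}w(v)\frac{l(v)}{\psi(l(v))}<\infty .\tag{4.4}$$

Both $\psi(x)$ and $x/\psi(x)$ are nondecreasing. Hence $\min(l,x)/\psi(x)\le l/\psi(l)$ for all $l,x>0$. If $\psi(x)\to\infty$, then (4.4) and dominated convergence would give
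$$1=\sum_{v\in V}w(v)\frac{\min(l(v),x)}{\psi(x)}\longrightarrow0\qquad(x\to\infty).$$
So $\psi$ is bounded, that is, $\sum_{v\in V}w(v)l(v)<\infty$.

**Step 3: conclusion.**

By (3.1), the inner sum in (4.2) is $\lesssim l(v)$, uniformly in $n$. By Step 2, for large $M$ the terms with $|v|>M$ contribute at most half of the lower bound in (4.2). Therefore
$$\sum_{n-M-C\le|a|\le n+C}w(a)\gtrsim1\quad\text{for all }n .$$
Together with (3.1), this is purely exponential growth.

Finally, $x\mapsto T_L(K\kappa(x))$ is nonincreasing. So (4.1) and (3.2) give $\sum_nT_L(K\kappa(n))<\infty$. ∎

## 5. Proof of Theorem A

**Proposition 5.1.**

1. *The growth is purely exponential if and only if $(\ast_\kappa)$ holds for some sublinear gauge $\kappa$.*
2. *The action is SCC if and only if $(\ast_{\log})$ holds.*

*Proof.* (1) One direction is trivial. Suppose the growth is purely exponential. By Proposition 3.2, $\sum_nT_j(n/j)<\infty$ for each integer $j\ge1$. Choose integers $1\le n_1<n_2<\cdots$ with $\sum_{n\ge n_j}T_j(n/j)\le2^{-j}$, and put
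$$\kappa(t)=\inf_{j\ge1}\,(n_j+t/j).$$
This is a sublinear gauge, and $\kappa(n)\ge n/j$ for $n_j\le n<n_{j+1}$. Since $T_L\le T_j$ for $j\ge L$, each integer $L\ge1$ satisfies
$$\sum_{n\ge n_L}T_L(\kappa(n))\le\sum_{j\ge L}2^{-j}.$$
The remaining terms are finite, so $(\ast_\kappa)$ holds.

(2) Suppose the action is SCC. By Yang [Y1, Theorems B and C], the growth is purely exponential, and there is $r_1$ with the following property. For each $h\in G$, consider the set of $v$ such that the $r_1$-neighbourhood of some geodesic $[o,vo]$ contains no pair $ko,kho$ with $k\in G$. This set has growth rate less than $\omega$.

If $ko$ and $kf^no$ are within $r_1$ of $[o,vo]$, then $\rho(o,vo)\ge|f^n|-2r_1-16C$, by (2.1) and (2.2). Taking $h=f^n$ with $n$ large, we see that $V_L$ has growth rate less than $\omega$. Thus $T_L$ decays exponentially, and $(\ast_{\log})$ holds.

Conversely, assume $(\ast_{\log})$. The terms of a convergent series with nonincreasing terms are $O(1/n)$. Hence $T_L(x)\lesssim e^{-x/K}$, and $V_L$ has growth rate less than $\omega$. By (2.1) and (2.3), $\mathcal O_{C,C}\subset V_{14C}$. So the action is SCC. ∎

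*Proof of Theorem A.* By Proposition 5.1, Theorem 4.1(1) and Lemma 2.2, almost every ray $\gamma=\gamma_\xi$ is $\kappa$-contracting for the stated gauge. It remains to show that $\gamma$ represents $\xi$.

Write $\gamma=\lim[o,z_m]$ with $z_m\to\xi$. By Lemma 3.3 and local finiteness of $\mathcal A$, there are almost surely sets $A\in\mathcal A$ with $d(o,A)$ and $\ell_A(\gamma)$ both arbitrarily large.

Fix $x\in X$. For such an $A$ we have $d_A(o,x)\le C$, and $d_A(o,z_m)>2C$ for large $m$. Let $\gamma(u)$ be the first point of $\gamma$ in $N_C(A)$. By Lemma 2.1(1), $[x,z_m]$ passes within $5C$ of $\gamma(u)$. Since $d(o,z_m)-d(\gamma(u),z_m)\to u$, it follows that
$$\big|\,b_\xi(x)-(d(x,\gamma(u))-u)\,\big|\le10C .$$
Here $u$ can be arbitrarily large. So $b_\xi$ is within $10C$ of the Busemann function of $\gamma$. ∎

**Remark 5.2.** Assume purely exponential growth, and let $\kappa$ be as above.

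(a) For almost every $\xi$ and every $L$, there is $K$ such that each subsegment of $\gamma_\xi[0,t]$ of length at least $K\kappa(t)$ contains a $C'$-contracting segment of length $L$. This follows by applying Theorem 4.1(1) to $(L+4C)$-gaps. In particular $\gamma_\xi$ is regularly contracting in the sense of [GQR, QY].

(b) By (2.3), $d(\gamma_\xi(t),Go)=O(\kappa(t))$ almost surely. So the conclusion of Sullivan's conjecture holds for all actions of purely exponential growth.

(c) Consider an $\omega$-dimensional quasi-conformal density on a convergence boundary, supported on the non-pinched points, as in [QY, Theorem 4.1]. It is admissible: (M1) follows from quasi-conformality, and (M2) is the shadow lemma [Y3, Lemma 6.3]. For the sets $A$ in the last proof, the cone of $A$ contains $z_m$ and $\gamma_\xi(t)$ for all large $m$ and $t$. Axiom (B) of a convergence boundary then shows that $\gamma_\xi$ accumulates in the class $[\xi]$. So Theorem A holds on these boundaries too.

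## 6. Proof of Theorem B

**Lemma 6.1.** *In a proper geodesic space, let $\gamma=\lim[o,z_m]$, where $z_m$ converges to a horofunction $\xi$. If $\xi$ is a $\kappa$-Morse direction, then $\gamma$ is $\kappa$-Morse.*

*Proof.* Let $\beta$ be a $\kappa$-Morse ray from $o$ whose Busemann function is within $Q$ of $b_\xi$. Since $b_\xi(\gamma(t))=-t$, for each $t$ and all large $t'$ we have
$$t+d(\gamma(t),\beta(t'))\le t'+Q+1 .$$
So $\gamma[0,t]$ followed by $[\gamma(t),\beta(t')]$ is a $(1,Q+1)$-quasi-geodesic with endpoints on $\beta$. Hence $d(\gamma(t),\beta)\le \mathsf m\kappa(t)$ and $d(\gamma(t),\beta(t))\le2\mathsf m\kappa(t)$. Now apply the second fact from [QRT] quoted in Section 1. ∎

**Proposition 6.2.** *For every $L\ge0$ there is an extension $Y$ of $X$ with the following property. If $\kappa$ is sublinear and a ray $\gamma\subset X$ from $o$ is $\kappa$-Morse in $Y$, then its $L$-gaps are $O(\kappa)$.*

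*Proof.* **Construction.** Put $L'=L+8C+2$. Let $\mathcal N\subset X$ be the preimage of a maximal $1$-separated subset of $X/G$. It is $G$-invariant and $1$-dense, and it meets every ball in a finite set.

Attach a vertical ray $\{x\}\times[0,\infty)$ at each $x\in\mathcal N$. Then consider each unordered pair $\{x,y\}\subset\mathcal N$ with $\delta=d(x,y)\ge1$ and $\rho(x,y)\le L'$. Join $(x,\delta)$ to $(y,\delta)$ by an arc of length $4\delta$, called a *bridge*. Let $Y$ be the resulting length space. The group $G$ acts on it by isometries.

Before a bridge is added, its endpoints are at distance $3\delta$. So the bridges change no existing distances, and no geodesic traverses an entire bridge. In particular $X$ is isometrically embedded and convex. The ball $B(o,n)$ meets only vertical rays and bridges attached over the finite set $\mathcal N\cap B(o,n)$. So $Y$ is proper, and hence geodesic.

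**The element $f$ is contracting in $Y$.** Define the *feet* of a point $p\in Y$ as follows:

* if $p\in X$, its foot is $p$;
* if $p$ is on the vertical ray at $x$, its foot is $x$;
* if $p$ is interior to the bridge of $\{x,y\}$, its feet are $x$ and $y$.

For $A\in\mathcal A$, the set $\pi_A(p)$ lies in the union of the projections of the feet of $p$. So $d_A(p,x)\le L'$ for each foot $x$.

Let $[p,p']$ be a geodesic at distance at least $C$ from $A$. If it misses $X$, then $p$ and $p'$ share a foot. Otherwise it meets $X$ in a geodesic from a foot of $p$ to a foot of $p'$. In both cases $d_A(p,p')\le2L'+C$. So $A$ is $(2L'+C)$-contracting in $Y$.

**Gaps give detours.** Let $[s,t]$ be an $L$-gap of length $\lambda\ge3$. Choose $x,y\in\mathcal N$ within $1$ of $\gamma(s),\gamma(t)$. By (2.1), $\{x,y\}$ has a bridge, and $|\delta-\lambda|\le2$.

The bridge, the two vertical segments below it, and $[x,y]$ form an isometrically embedded circle of length $7\delta$. So the path
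$$\gamma(s)\to x\to(x,\delta)\to(y,\delta)\to y\to\gamma(t)$$
through the bridge is a $(6,3)$-quasi-geodesic. Its point $(x,\delta)$ is at distance at least $\lambda-2$ from $\gamma$, and at most $s+\lambda+3$ from $o$. The Morse property gives
$$\lambda-2\le\mathsf m\kappa(s)+\mathsf m\kappa(\lambda+3).$$
Since $\kappa$ is sublinear, $\lambda\le2\mathsf m\kappa(s)+O(1)$. ∎

*Proof of Theorem B.* Let $\kappa$ be any gauge for which $(\ast_\kappa)$ fails. Take $L$ from Theorem 4.1(2) and $Y$ from Proposition 6.2. Let $\mu$ be a Patterson–Sullivan measure on $\partial_hY$.

The closure of $X$ in $Y\cup\partial_hY$ is a compactification of $X$. It carries $\mu$, and $\mu$ is admissible there, because (M0)–(M2) pass to it from $Y$. Choose the rays $\gamma_\xi\subset X$ using this compactification.

Suppose that a point $\xi$ of this boundary is a $\kappa'$-Morse direction of $Y$, for some sublinear $\kappa'=O(\kappa)$. By Lemma 6.1 and Proposition 6.2, the $L$-gaps of $\gamma_\xi$ are $O(\kappa)$. By Theorem 4.1(2), all such $\xi$ lie in one null set.

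For part (1), take $\kappa(t)=1+t$. For part (2), take $\kappa=\log$ and use Proposition 5.1(2). ∎

Condition $(\ast_\kappa)$ is unchanged by passing to an extension. So the proofs of Theorems A and B give the following criterion.

**Corollary 6.3.** *Let $\kappa$ be a sublinear gauge. The $\kappa$-Morse directions have full measure, for every Patterson–Sullivan measure of every extension of $X$, if and only if $(\ast_\kappa)$ holds.*

For example, take $\kappa(t)=(1+t)^{1/p}$ with $p>1$. The criterion is then purely exponential growth together with $\sum_{v\in V_L}|v|^pw(v)<\infty$ for all $L$.

## 7. Proof of Theorem C

We first show that a generic ray passes near a copy of every long group element within exponential time.

**Proposition 7.1.** *Suppose the growth is purely exponential and $\mu$ is admissible. There is $r_2$ such that the following holds for almost every $\xi$. For all but finitely many $v\in G$, there is $k\in G$ such that $ko$ and $kvo$ lie within $r_2$ of $\gamma_\xi[0,e^{4\omega|v|}]$.*

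*Proof.* Use Section 3 with $R=c$, and put $r_2=r+D+c$. Fix $v$ with $|v|$ large, and let $E=E_v$ be the set of $\xi\in\mathcal C$ for which no such $k$ exists.

Let $[s,t]$ and $[s_1,t_1]$ be occurrences in $\eta$ of $(a,v)$ and $(a_1,v)$, where $|a|,|a_1|\le e^{3\omega|v|}$. Mark the data of the second occurrence with the subscript $1$.

Suppose $s_1^-\ge t^+$. By (O3) and (I2), Lemma 2.3(2) applies to the intervals $[s_1^-,s_1]$ and $[t_1,t_1^+]$, shifted by $t^+$. It shows that $a_1h_1o$ and $a_1h_1vo$ lie within $r_2$ of $g\gamma_\xi[0,t_1^+]$. Moreover
$$t_1^+\le|a_1|+|v|+3D\le e^{4\omega|v|}.$$
Taking $k=g^{-1}a_1h_1$ contradicts $\xi\in E_v$.

So $s_1^-<t^+$, and by symmetry $|s-s_1|\le|v|+3D$. By (O1), the sets $\Omega_{E_v}(a,v)$ with $|a|\le e^{3\omega|v|}$ have multiplicity $\lesssim|v|$. Lemma 3.1 and (3.2) give
$$\mu(E_v)\lesssim|v|e^{-2\omega|v|}.$$
This is summable over $G$, so Borel–Cantelli applies. ∎

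**Proposition 7.2.** *Suppose the growth is purely exponential. Suppose also that, for some conformal measure, the set of directions that are $\kappa$-Morse for some $\kappa=o(\log)$ is not null. Fix $q,Q,M$. Then any two $(q,Q)$-quasi-geodesics with common endpoints $x,y\in N_M(Go)$ are at Hausdorff distance $o(d(x,y))$, uniformly as $d(x,y)\to\infty$.*

*Proof.* By Lemma 6.1, there is a ray $\gamma=\gamma_\xi$ that satisfies Proposition 7.1 and is $\kappa$-Morse with $\kappa=o(\log)$. Let $\alpha,\alpha'$ be the two quasi-geodesics, and suppose $\lambda=d(x,y)$ is large.

After translating by an element of $G$, the points $x,y$ lie within $M+r_2$ of $\gamma[0,e^{5\omega\lambda}]$. Adding segments of bounded length turns $\alpha,\alpha'$ into uniform quasi-geodesics with endpoints on $\gamma$, contained in $B(o,e^{6\omega\lambda})$. So both lie in $N_\varepsilon(\gamma)$, where
$$\varepsilon=\mathsf m\kappa(e^{6\omega\lambda})=o(\lambda).$$

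Two points of $N_\varepsilon(\gamma)$ at the same distance from $o$ are at most $4\varepsilon$ apart. Assume $\|x\|\le\|y\|$, and let $u\in\alpha$.

If $\|x\|\le\|u\|\le\|y\|$, then $d(u,\alpha')\le4\varepsilon$ by the intermediate value theorem.

If $\|u\|>\|y\|$, then $\alpha$ has a point $u'$ before $u$ with $\|u'\|=\|y\|$. So $u$ lies on the subpath from $u'$ to $y$, whose endpoints are at most $4\varepsilon$ apart. Hence $d(u,y)\le q^2(4\varepsilon+Q)+Q$.

The case $\|u\|<\|x\|$ is symmetric, and so are the roles of $\alpha$ and $\alpha'$. ∎

*Proof of Theorem C.* In both cases the action is SCC with a contracting element. For Teichmüller space this follows from work of Eskin–Mirzakhani–Rafi and of Minsky; see [Y2, §1.1]. So almost every direction is log-Morse, by Theorem A. It remains to show that the conclusion of Proposition 7.2 fails.

*Cocompact case.* Suppose the conclusion holds. Take a geodesic triangle $xyz$ of perimeter $\lambda$, and let $p$ be a point of $[x,y]$ nearest to $z$. The paths $[x,p]\cup[p,z]$ and $[y,p]\cup[p,z]$ are $(3,0)$-quasi-geodesics. Comparing them with $[x,z]$ and $[y,z]$ shows that $[x,y]$ lies within $o(\lambda)$ of the other two sides.

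By a theorem of Gromov (see [FS, Theorem 1]), there is $\varepsilon_0>0$ such that a geodesic space is hyperbolic if all its triangles of sufficiently large perimeter $\lambda$ are $\varepsilon_0\lambda$-slim. So $X$ is hyperbolic, contrary to assumption.

*Teichmüller space.* Take two disjoint curves in a pants decomposition. Keep both sufficiently short, and fix all Fenchel–Nielsen coordinates of the other curves. By Minsky's product regions theorem [Mi], the resulting subset is isometric, up to a bounded additive error, to a product of two horoballs with the supremum metric. The Dehn twist $\tau$ about the first curve acts as a parabolic on the first factor.

Fix $x$ in this subset. Join $x$ to $\tau^nx$ by two paths, both following the geodesic in the first factor at unit speed. On one path the second coordinate is constant. On the other it rises vertically at unit speed for half the time and then returns. Both paths are geodesics of the supremum metric, hence uniform quasi-geodesics in Teichmüller space. Their Hausdorff distance is at least $\frac12d(x,\tau^nx)-O(1)$. ∎

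## 8. Proof of Theorem D

Work in the disc model with $o=0$. Consider a list of angles $0=\theta_0<\theta_1<\cdots$ in $[0,2\pi]$ with consecutive differences less than $\pi$. The list is either finite, or infinite with limit $2\pi$. Join consecutive points $e^{i\theta_j}$ by geodesics. Let $P$ be the closed region containing $o$ that these geodesics bound, and let $W$ be the group generated by the reflections in them.

By Poincaré's polygon theorem, $W$ is discrete and is the free product of these groups of order two. Each $W$-orbit meets $P$ exactly once. This point is the point of the orbit nearest to $o$, because a point outside $P$ is brought nearer to $o$ by one of the reflections. Thus
$$d(x,Wo)=d(x,o)\quad\text{for }x\in P.\tag{8.1}$$

Put $\Sigma(W)=\sum_{g\in W}e^{-|g|}$. We use two classical facts about finite lists.

* If the last angle is $2\pi$, then $W$ is a lattice, so $\Sigma(W)=\infty$.
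* If the last angle is less than $2\pi$, then $W$ is finitely generated of the second kind, so its limit set has Lebesgue measure zero.

For $\xi$ outside the limit set, $d(\gamma_\xi(t),Wo)\ge t-O_\xi(1)$. So in the second case $d(\gamma_\xi(t),Wo)/t\to1$ for Lebesgue almost every $\xi$.

**Construction.** We build finite lists, each extending the previous one and ending below $2\pi$. Their regions and groups are denoted $P_k$ and $W_k$. Start with the list $(0,\pi/2)$ for $k=1$, and put $R_0=0$.

Given $W_k$, the second fact lets us choose $R_k\ge R_{k-1}+1$ with
$$\operatorname{Leb}\{\xi:\ d(\gamma_\xi(R_k),W_ko)<(1-1/k)R_k\}<2^{-k}.\tag{8.2}$$

Subdivide the remaining arc, from the last angle to $2\pi$, into finitely many arcs of length less than $1/k$. Make them so short that the corresponding geodesics miss $B(o,R_k)$. The new list defines a lattice. So there is a finite set of distinct reduced words in the reflections whose contribution to $\Sigma$ exceeds $k$.

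Now decrease the last angle slightly from $2\pi$. These words remain distinct group elements, and their contribution varies continuously. We obtain a list ending below $2\pi$ such that $\Sigma(W_{k+1})>k$ and all new sides miss $B(o,R_k)$. This completes the induction.

Let $P$ and $W$ correspond to the union of the lists. Let $\Gamma$ be the orientation-preserving subgroup of $W$, which has index two.

**Divergence.** We have $\Sigma(W)\ge\Sigma(W_{k+1})>k$ for all $k$. So $\Sigma(W)=\infty$, and hence $\Sigma(\Gamma)=\infty$. A Fuchsian group has critical exponent at most $1$. Therefore $\Gamma$ has exponent $1$ and is divergent.

The visual measures form a $1$-dimensional conformal density, and for a divergent group this density is unique [Su]. So the Patterson–Sullivan measure at $o$ is normalized Lebesgue measure.

**Excursions.** Let $x\in B(o,R_k)$, and let $x'$ be the point of $W_kx$ in $P_k$. Then $\|x'\|=d(x,W_ko)\le R_k$. All later sides miss $B(o,R_k)$, so $x'\in P$. By (8.1),
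$$d(x,\Gamma o)\ge d(x,Wo)=\|x'\|=d(x,W_ko).$$
By (8.2) and Borel–Cantelli, almost every $\xi$ satisfies $d(\gamma_\xi(R_k),\Gamma o)\ge(1-1/k)R_k$ for all large $k$. Since $d(\gamma_\xi(t),\Gamma o)\le t$ for all $t$, the upper limit in Theorem D equals $1$.

Finally, by Remark 5.2(b), $\Gamma$ does not have purely exponential growth. Theorem B(1) gives an extension of $\mathbb H^2$ whose sublinearly Morse directions are null. The action on this extension has the same orbit metric, so it is still divergent. ∎

Embedding $\mathbb H^2$ totally geodesically in $\mathbb H^n$ gives counterexamples to Sullivan's conjecture in every dimension $n\ge2$.
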